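\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{1em}}}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\medskip}
\def\E{{\bf E}}
\def\Pr{{\bf Pr}}
\def\whp{{\bf whp}}
\def\e{\varepsilon}
\def\g{\gamma}
\def\om{\omega}
\def\s{\sigma}
\def\sm{\setminus}
\def\cL{{\cal L}}
\def\cG{{\cal G}}
\def\cE{{\cal E}}
\def\cB{{\cal B}}
\def\PD{{\rm PD}(1/2)}

\begin{document}

\title{How long does a greedy walk go without repeating an edge?\\
Ohm's law and Poisson--Dirichlet circuits on even degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge-process, or greedy random walk, leaves each vertex by a random unvisited edge if there is one, and by a random edge otherwise. When all degrees are even, its runs of unvisited edges are made of the circuits of a random transition system. These are the trajectories of the Lorentz mirror model on the graph. We determine their lengths on two classes of deterministic graphs with $n$ vertices and $m$ edges.

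The first class requires no expansion. Suppose that all effective resistances are $o(1/\log^2 n)$. Then the walk traverses $(1-o(1))m$ edges before it repeats one, and the number of trails between any two vertices is asymptotic to the effective conductance between them. The circuit lengths, divided by $m$, converge to the Poisson--Dirichlet law with parameter $1/2$.

The second class consists of expanders of minimum degree at least $4$. For these we give a local condition on short cycles which is necessary and sufficient for the same limit law. In particular, on every $d$-regular expander of even degree and growing girth, the first repeated edge comes after a ${\rm Beta}(d/2,1/2)$ fraction of the edges, and for fixed $x<1$ the number of repeats in the first $xm$ steps is bounded in probability.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges. Parallel edges are allowed, and loops are not. Call an edge \emph{blue} until it has been traversed, and \emph{red} afterwards. The \emph{edge-process}, or $E$-process, moves along a uniformly random blue edge at its current vertex. If there is none, it takes a simple random walk step. A maximal run of steps along blue edges is a \emph{blue phase}.

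The process was introduced by Berenbrink, Cooper and Friedetzky \cite{BCF} and by Orenshtein and Shinkar \cite{OS}. Both papers observe that, if all degrees are even, a blue phase ends where it began. They deduce linear cover time on even degree expanders of logarithmic girth. Their arguments control the red steps, and use only the minimum possible size of a blue phase. The simulations in \cite{BCF} suggest much more: the cover time appears to be close to $m$, as it would be for an Euler tour. Cooper and Frieze \cite{CF} confirmed this for random regular graphs, where the graph can be generated as the walk proceeds. On a fixed graph there is no such randomness to use. We know of no earlier proof that a blue phase has length of order $m$ on a fixed family of sparse expanders.

The question can be put in a static form. A \emph{transition system} $\om$ is a perfect matching of the half-edges at each vertex. The matched pairs are \emph{transitions}. Following them splits $E$ into closed trails, which we call \emph{circuits}. Throughout, $\om$ is uniformly random. The first blue phase from a vertex $z$ then consists of the circuits through $z$ (Observation \ref{couple}).

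On a lattice, $\om$ is the Lorentz mirror model with all pairings equally likely; see \cite{OS} for this connection in the plane. The main problem about that model is to show that its trajectories are long. Elboim, Gloria and Hern\'andez \cite{EGH} prove diffusive behaviour on $\mathbb Z^d$, $d\ge4$, up to time $\exp(\log^2(1/p))$ at small mirror density $p$. Normal transport is also known for a hierarchical version due to Lefevere and Tasaki; see \cite{Hier}.

Long loops in models of this type are predicted to have Poisson--Dirichlet lengths, with parameter $1/2$ for unoriented loops of weight one \cite{NCSOS,BU}. Such laws have been proved for the interchange process on the complete graph \cite{Sch}, for its version with reversals \cite{BKLM}, and recently on tori \cite{Int}. Macroscopic loops on sparse random graphs are obtained for related models in \cite{Pou,Kli}.

Recall that $\PD$ is the law of the decreasing rearrangement of $U_1,(1-U_1)U_2,\ldots$, where the $U_i$ are independent ${\rm Beta}(1,1/2)$ variables. We say that a sequence of graphs \emph{has the $\PD$ law} if the ranked circuit lengths, divided by $m$, converge to $\PD$ in finite-dimensional distributions. Let $R(u,v)$ be the effective resistance between $u$ and $v$, and let $R=\max_{u,v}R(u,v)$. We write \whp\ for ``with probability tending to one''.

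\begin{theorem}\label{Th1}
Consider a sequence of connected even degree graphs with $R\log^2n\to0$.
\begin{itemize}
\item[(a)] From any start vertex, the $E$-process \whp\ traverses $(1-o(1))m$ edges before it first repeats an edge.
\item[(b)] With high probability, for all $u\ne v$, the number of segments of circuits which join $u$ to $v$, and visit neither in between, is $(1+o(1))/R(u,v)$.
\item[(c)] The sequence has the $\PD$ law.
\end{itemize}
\end{theorem}

Theorem \ref{Th1} requires large degrees. The next theorem covers bounded degrees as well. The \emph{volume} of a vertex set $A$ is its degree sum $d(A)$, and the volume of a cycle is that of its vertex set. Two parallel edges count as a cycle. Let $\lambda_2$ be the second largest eigenvalue of the simple random walk.

\begin{theorem}\label{Th2}
Fix $\g\in(0,1]$. Consider a sequence of even degree graphs with $m\to\infty$, minimum degree at least $4$, and $1-\lambda_2\ge\g$. The sequence has the $\PD$ law if and only if
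\begin{equation}\label{cond}
\text{for each fixed $\ell$, only $o(m)$ vertices lie on cycles of volume at most $\ell$.}
\end{equation}
\end{theorem}

\begin{corollary}\label{reg}
Fix an even $d\ge4$. Consider $d$-regular graphs satisfying the hypotheses of Theorem \ref{Th2} and \eqref{cond}. Start the $E$-process at a uniformly random vertex, and fix $x\in(0,1)$.
\begin{itemize}
\item[(a)] The length of the first blue phase, divided by $m$, converges in law to ${\rm Beta}(d/2,1/2)$.
\item[(b)] The number of red steps among the first $xm$ steps is bounded in probability.
\item[(c)] After $xm$ steps, \whp\ $((1-x)^{d/2}+o(1))n$ vertices are unvisited. Hence \whp\ at least $(1-o(1))m$ steps are needed to visit every vertex.
\end{itemize}
\end{corollary}

Some comments on these statements follow.
\begin{itemize}
\item[i)] The commute time between $u$ and $v$ is $2mR(u,v)$. So Theorem \ref{Th1} applies whenever the maximum hitting time of the simple random walk is $o(m/\log^2n)$. No symmetry, regularity or expansion is assumed. The hypothesis cannot be weakened beyond $R\to0$ (Section \ref{limits}).
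\item[ii)] Part (b) of Theorem \ref{Th1} is Ohm's law for the mirror model on a general graph. It says that the first blue phase from $u$ makes $(1+o(1))/(2R(u,v))$ round trips to $v$. Lemma \ref{ohm} gives a quantitative version for any set of terminals.
\item[iii)] Theorem \ref{Th2} allows any positive gap and arbitrary degree sequences. Condition \eqref{cond} holds if the girth or the minimum degree tends to infinity, however slowly. It therefore covers the high girth expanders considered in \cite{BCF}.
\item[iv)] Corollary \ref{reg} shows that each such expander is explored at the rate found for random regular graphs in \cite{CF}.
\end{itemize}

The proof of Theorem \ref{Th1} rests on the fact that revealing $\om$ at a vertex is a step of randomized Gaussian elimination on the Laplacian. We adapt the matrix martingale that Kyng and Sachdeva \cite{KS} used to analyse a linear system solver.

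For Theorem \ref{Th2} we mark some edges at random and set aside the circuits that avoid the marks. A marked set is also used for the interchange process in \cite{Int}. An identity related to the BEST theorem \cite{BEST} expresses the probability of avoiding the marks in terms of a random walk on the remaining edges. We control that walk by expander pruning, as in \cite{SW}. The limit law then follows from a symmetry argument.

\subsection{Random walk properties}

Write $e(A,B)$ for the number of edges between $A$ and $B$. If $1-\lambda_2\ge\g$, then for all $f:V\to\mathbb R$ and $W\subseteq V$,
\begin{equation}\label{gap}
\sum_{uv\in E}(f(u)-f(v))^2\ge\g\min_c\sum_v d(v)(f(v)-c)^2,
\qquad e(W,V\sm W)\ge\g\,\frac{d(W)d(V\sm W)}{2m}.
\end{equation}
Also, the expected hitting time of $W$ from stationarity is at most $2m/(\g d(W))$. We use Cheeger's inequality: a reversible chain of conductance at least $\phi$ has spectral gap at least $\phi^2/2$. See \cite{AF} for these facts.

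For a half-edge $a$, let $\bar a$ be the other half of the same edge. The \emph{non-backtracking walk} moves from $a$ to a uniformly random half-edge, other than $\bar a$, at the vertex of $\bar a$. Its transition matrix $P$ is doubly stochastic.

\begin{lemma}\label{NB}
Let $G$ have minimum degree at least $4$ and $1-\lambda_2\ge\g$, where $\g\le1$. Put $Q=(I+P)/2$. Then $\|Qf\|_2^2\le(1-\g/24)\|f\|_2^2$ for every mean zero function $f$ on half-edges.
\end{lemma}

\proofstart
Let $\cE=\sum_{a,b}P(a,b)(f(a)-f(b))^2$. We have $\cE=\|f-Pf\|^2+\|f\|^2-\|Pf\|^2$, so the parallelogram law gives $\|Qf\|^2\le\|f\|^2-\cE/4$.

Let $a_1,\dots,a_d$ be the half-edges at $v$. Put $x_i=f(\bar a_i)$ and $y_i=f(a_i)$, with averages $x$ and $y$. The contribution of $v$ to $\cE$ is
\[
\sum_i(x_i-x)^2+\sum_i(y_i-y)^2+d(x-y)^2+\frac2{d-1}\sum_i(x_i-x)(y_i-y).
\]
Since $d\ge4$, this is at least $\frac23\sum_i[(x_i-g(v))^2+(y_i-g(v))^2]$, where $g(v)=(x+y)/2$. Summing over $v$, the triangle inequality gives $\sum_{uv\in E}(g(u)-g(v))^2\le3\cE/2$. By \eqref{gap}, $\|f\|^2\le3\cE+3\cE/\g\le6\cE/\g$.
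\proofend

We write $A\preceq B$ if $B-A$ is positive semidefinite. The following standard bound \cite{AW} results from iterating the Golden--Thompson inequality ${\rm tr}\,e^{A+Z}\le{\rm tr}\,(e^Ae^Z)$.

\begin{lemma}\label{matrix}
Let $Z_1,\dots,Z_k$ be an adapted sequence of symmetric matrices of dimension at most $n$. Suppose that $\E(e^{Z_i}\mid\text{past})\preceq c_iI$ for constants $c_i$. Then
$\Pr(\lambda_{\max}(\sum_i Z_i)\ge a)\le ne^{-a}\prod_i c_i$.
\end{lemma}

\section{Proof of main results}

\subsection{Properties of the edge-process}

Let $a'$ be the partner of the half-edge $a$ in $\om$, and let $\s a=(\bar a)'$. The permutation $\s$ advances one step along a circuit, and $(\s^{-k}a)'=\s^k(a')$. We write $C(a)$ for the circuit containing a half-edge or edge $a$, and $|C(a)|$ for its number of edges.

\begin{observation}\label{couple}
Let $G$ have even degrees. The $E$-process can be generated from $\om$ and an independent simple random walk as follows. If the current vertex has a blue edge, choose a uniformly random blue half-edge $a$ there, and traverse all of $C(a)$ starting with $a$. Otherwise take the next step of the simple random walk.
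\end{observation}

\proofstart
Reveal transitions only as they are used. The unrevealed half-edges at each vertex are then uniformly matched. Suppose that the walk arrives at a vertex while traversing $C(a)$. It leaves by the partner of the arriving half-edge, unless that partner is $a$, in which case it makes a new uniform choice. By symmetry, the half-edge taken is uniform among the blue ones, if there are any.
\proofend

Take a uniform perfect matching of $\{1,1',\dots,k,k'\}$ and add the pairs $ii'$. The resulting cycles define a partition ${\cal P}_k$ of $\{1,\dots,k\}$.

\begin{observation}\label{ewens}
Choose $k$ independent uniform edges, and partition them according to their circuits. If this partition converges in law to ${\cal P}_k$ for every even $k$, then the sequence of graphs has the $\PD$ law.
\end{observation}

\proofstart
A given partition with block sizes $k_1,k_2,\ldots$ has probability $\prod_i2^{k_i-1}(k_i-1)!/(2k-1)!!$ under ${\cal P}_k$. This is the Ewens formula with parameter $1/2$. Apply Kingman's continuity theorem \cite[Chapters 2--3]{Pit}.
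\proofend

\subsection{Graphs of small resistance}

Fix a nonempty set $T\subseteq V$ of terminals. List the other vertices in uniformly random order $v_1,\dots,v_p$. At step $t$ we \emph{eliminate} $v_t$ by revealing $\om$ there. After $t$ steps, the revealed trails between the remaining vertices are the edges of an even degree multigraph $G_t$, which may have loops. Completed circuits are discarded. Let $\cL_t$ be the Laplacian of $G_t$, regarded as an $n\times n$ matrix, and let $\cL=\cL_0$.

Suppose that $v=v_t$ has $N=N_t$ non-loop half-edges in $G_{t-1}$, leading to $x_1,\dots,x_N$. Following the transitions at $v$ through its loops gives a perfect matching of these half-edges. By symmetry this matching is uniform. Let $B_{xy}$ be the matrix of the form $(f(x)-f(y))^2$, and put
\[
S_t=\sum_iB_{vx_i},\qquad K_t=\frac1N\sum_{i<j}B_{x_ix_j},\qquad
M_t=\sum_{\{i,j\}\text{ matched}}B_{x_ix_j}.
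\]
All three are zero if $N=0$. We have $\cL_t=\cL_{t-1}-S_t+M_t$ and $M_t\preceq2S_t$. Moreover $S_t-K_t$ is the matrix of the form $N(f(v)-N^{-1}\sum_i f(x_i))^2$. Define
\[
\Lambda_t=\cL+\sum_{s\le t}(M_s-K_s)=\cL_t+\sum_{s\le t}(S_s-K_s).
\]
A function $g$ on the vertices of $G_t$ can be extended to $v_t,\dots,v_1$, in that order, so that the forms $S_s-K_s$ all vanish. Therefore
\begin{equation}\label{schur}
g^{\sf T}\cL_tg=\min\{f^{\sf T}\Lambda_tf: f\text{ extends }g\}.
\end{equation}

Fix $\e\in(0,1/2]$. Call $t$ \emph{good} if $(1-\e)\cL\preceq\Lambda_t\preceq(1+\e)\cL$. Any $f$ with $f(u)-f(v)=1$ has $f^{\sf T}\cL f\ge1/R(u,v)$. Applying \eqref{schur} to the indicator of $v_t$ gives
\begin{equation}\label{degree}
t-1\text{ good}\quad\Longrightarrow\quad N_t\ge\frac1{2R}
\quad\text{and}\quad\frac1{N_t-1}\le4R .
\end{equation}
The second inequality uses that $N_t$ is positive and even.

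\begin{lemma}\label{ohm}
All $t\le p$ are good with probability at least $1-\delta$, where
\[
\delta=3n^4\exp\left(-\frac{\e^{3/2}}{160\sqrt R}\right).
\]
In that case, for every $g:T\to\mathbb R$, the quantity $g^{\sf T}\cL_pg$ is within a factor $1\pm\e$ of the minimum of $f^{\sf T}\cL f$ over extensions $f$ of $g$.
\end{lemma}

\proofstart
The last assertion follows from \eqref{schur}. We may assume $R\le\e^3/1000$, since otherwise $\delta\ge1$. Put $\theta=\sqrt{\e/R}/20$.

Work on the orthogonal complement of the constants, and replace every matrix $A$ by $\cL^{-1/2}A\cL^{-1/2}$. Then $\cL=I$ and $\|B_{xy}\|=R(x,y)\le R$. Let $\tau$ be the first $t$ that is not good, or $p$ if there is none. All sums below stop at step $\tau$, later terms being replaced by zero.

For $t\le\tau$ we have $0\preceq S_t\preceq\cL_{t-1}\preceq\frac32I$. Each edge lies in at most two stars, so
$\E(S_t\mid\text{past})\preceq3I/(p-t+1)$. Hence $\E(e^{S_t/2}\mid\text{past})\preceq(1+3/(p-t+1))I$. Since $\prod_{k=1}^p(1+3/k)\le n^3$, Lemma \ref{matrix} shows that
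\begin{equation}\label{stars}
\sum_t S_t\preceq\theta I
\end{equation}
except with probability $n^4e^{-\theta/2}$.

Next, reveal each matching one pair at a time. Suppose that $k$ half-edges remain. The conditional mean of the unrevealed part of $M_t$ is $(k-1)^{-1}$ times the sum of the matrices $B_{x_ix_j}$ over all pairs of remaining half-edges. The next pair is uniform among these pairs. Let $B$ be its matrix, and let $X$ be the resulting change in the conditional mean of $M_t$. Then $\E X=0$ and $X=Y-Y'$, where
\[
Y=B+\frac2{(k-1)(k-3)}\sum\nolimits^{(0)}B_{x_ix_j},\qquad
Y'=\frac1{k-1}\sum\nolimits^{(1)}B_{x_ix_j}.
\]
The first sum is over the $\binom{k-2}2$ pairs disjoint from the revealed pair. The second is over the other $2k-3$ pairs. Both $Y$ and $Y'$ lie between $0$ and $2RI$, and $\E Y=\E Y'\preceq2\E B$. It follows that
\[
\|X\|\le2R,\qquad \E X^2\preceq2\E(Y^2+Y'^2)\preceq16R\,\E B .
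\]
Let $Z=\pm\theta X-33\theta^2RB$. Since $\theta R\le1/50$, we have $\|Z\|\le1$ and
\[
\E e^Z\preceq I+\E Z+\E Z^2
\preceq I+\theta^2R\,(-33+32+2\cdot33^2\theta^2R^2)\,\E B\preceq I .
\]
By Lemma \ref{matrix}, except with probability $2ne^{-\theta\e/8}$,
\begin{equation}\label{mart}
\Big\|\sum X\Big\|\le\frac\e8+33\theta R\,\Big\|\sum_tM_t\Big\|.
\end{equation}

The increments $X$ at step $t$ sum to $M_t-K_t-K_t/(N_t-1)$. Use \eqref{degree}, \eqref{stars}, \eqref{mart} and the bounds $M_t\preceq2S_t$, $K_t\preceq S_t$. They give
\[
\|\Lambda_\tau-I\|\le\frac\e8+66\theta^2R+4\theta R<\e .
\]
Thus $\tau$ is good, and so every $t\le p$ is good. The exceptional probabilities sum to at most $\delta$.
\proofend

\noindent{\em Proof of Theorem \ref{Th1}.}
Take $\e=(R\log^2n)^{1/6}$, so that $n^2\delta\to0$. With $T=\{u,v\}$, the segments counted in (b) are the edges between $u$ and $v$ in $G_p$. Part (b) follows from Lemma \ref{ohm} and a union bound.

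Now take $T=\{z\}$, and tag $k$ distinct edges of $G$. An edge of $G_t$ is tagged if its trail contains a tagged edge. A \emph{collision} occurs when a tagged edge closes into a circuit, or when two tagged edges are joined into one.

Suppose that $t-1$ is good and that no collision has occurred. Let $k_v$ be the number of tagged half-edges at $v$ in $G_{t-1}$. When $v$ is eliminated, following its untagged loops gives a uniform matching on all its other half-edges. There are at least $N_t$ of these. A collision requires two tagged half-edges to be matched, which by \eqref{degree} has probability at most $4R\binom{k_v}2$. Now $\sum_v\binom{k_v}2\le2k^2$, and $v_t$ is uniform among $p-t+1$ vertices. The probability that a collision ever occurs is therefore at most
\[
\delta+8k^2R(1+\log n)=o(1).
\]

If there is no collision, the tagged edges lie on distinct loops of the one-vertex graph $G_p$. For $k=1$ this shows that any given edge is \whp\ on a circuit through $z$. Observation \ref{couple} and Markov's inequality give (a).

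For general $k$, the transitions at $z$ induce a uniform matching on the $2k$ ends of the tagged loops. The tagged edges are then partitioned according to ${\cal P}_k$. Since $m\ge1/R\to\infty$, any $k$ independent uniform edges are \whp\ distinct. Observation \ref{ewens} gives (c).
\proofend

\subsection{Expanders: circuits are long}\label{long}

In this section and the next we assume the hypotheses of Theorem \ref{Th2} and condition \eqref{cond}. Our first goal is the following estimate.

\begin{lemma}\label{macro}
There is a constant $C=C(\g)$ such that, for a uniformly random edge $e$ and each fixed $\e>0$,
\[
\limsup\Pr(|C(e)|\le\e m)\le C\e^{1/4}.
\]
\end{lemma}

Mark each edge independently with probability $h\in(0,1)$. A circuit is \emph{live} if it contains a marked edge, and \emph{dead} otherwise. Its edges and half-edges are given the same name. Let ${\sf F}$ be the random set of live edges.

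Let $F\subseteq E$ have even degrees $d_F(v)=2k_v$. An \emph{orientation} $O$ of $F$ declares $k_v$ of the half-edges of $F$ at each $v$ to be outgoing, and the other $k_v$ to be incoming. An edge with one half of each kind is an \emph{arc}, directed away from its outgoing half. We do not require every edge to be an arc. Put
\[
z=\frac{1-h}{1-h/2},\qquad\text{so that}\quad 1-z\ge h/2 .
\]
The \emph{$O$-walk} chooses a uniformly random outgoing half-edge at its current vertex. If this belongs to an arc, the walk crosses the arc with probability $z$. In all other cases the walk is killed. For $k_v>0$, let $\cG_O(v)$ be the expected number of visits to $v$ by the walk started at $v$, counting time zero.

\begin{lemma}\label{best}
For each even degree $F\subseteq E$ there is a probability distribution $\rho_F$ on its orientations such that, whenever $k_v>0$,
\[
\sum_a\Pr\big(a\text{ is dead and }{\sf F}\cup C(a)=F\big)
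=\Pr({\sf F}=F)\sum_O\rho_F(O)\,(\cG_O(v)-1).
\]
The sum on the left is over the half-edges $a$ of $F$ at $v$.
\end{lemma}

\proofstart
Put $q=1-h$. On all the events considered, $\om$ consists of a transition system $\pi$ of $F$ and one of $E\sm F$, and $E\sm F$ has no marks. Up to a common factor depending only on $F$, the probability $\Pr({\sf F}=F)$ and the term indexed by $a$ are
\[
Z=\sum_\pi\prod_{C}(1-q^{|C|})\qquad\text{and}\qquad
Z_a=\sum_\pi q^{|C(a)|}\prod_{C\ne C(a)}(1-q^{|C|}).
\]
The products run over the circuits of $\pi$.

Call $O$ and $\pi$ \emph{compatible} if every transition pairs an incoming half-edge with an outgoing one. Give each arc weight $x=1-h/2$ and each other edge weight $y=h/2$. Let $w(O)$ be the product of the weights. A circuit of length $k$ has $2^k$ compatible orientations, of total weight
\[
{\rm tr}\begin{pmatrix}x&y\\y&x\end{pmatrix}^k=1+q^k .
\]
In exactly two of them the circuit is \emph{directed}, meaning that all its edges are arcs. Multiplying these two weights by $1-z^k$ changes the total to $1-q^k$, because $xz=q$.

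Attach a variable $z_b$ to each arc $b$, and define
\[
\Phi_O=\sum_{\pi\text{ compatible}}\ \prod_{C\text{ directed}}\Big(1-\prod_{b\in C}z_b\Big).
\]
We have shown that $Z=\sum_Ow(O)\Phi_O$, with all $z_b$ equal to $z$. The factor $q^{|C(a)|}$ in $Z_a$ is the weight of the directed orientation of $C(a)$ in which $a$ is outgoing, multiplied by $z^{|C(a)|}$. Hence
\begin{equation}\label{deriv}
\sum_aZ_a=\sum_Ow(O)\sum_{b\text{ leaving }v}\Big(-z_b\frac{\partial\Phi_O}{\partial z_b}\Big).
\end{equation}

Expand $\Phi_O$ as a sum over pairs $(\pi,{\cal S})$, where ${\cal S}$ is a set of directed circuits of $\pi$ and the sign is $(-1)^{|{\cal S}|}$. Suppose that the arcs of ${\cal S}$ enter some vertex twice. In a fixed ordering, take the first such vertex and the first two arcs of ${\cal S}$ entering it, and exchange their successors. This involution preserves the set of arcs and changes $|{\cal S}|$ by one. So these terms cancel.

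In the remaining terms, ${\cal S}$ is a family of vertex disjoint directed cycles. Such a family occurs in a fraction $\prod_{u\in{\cal S}}1/k_u$ of the compatible $\pi$. Therefore
\[
\Phi_O=\Big(\prod_uk_u!\Big)\det(I-M),\qquad M(u,u')=\frac1{k_u}\sum_{b:\,u\to u'}z_b .
\]
At $z_b=z$, the matrix $M$ is the transition matrix of the $O$-walk. Thus $\Phi_O>0$, and the inner sum in \eqref{deriv} equals $\Phi_O\cdot(M(I-M)^{-1})(v,v)=\Phi_O\cdot(\cG_O(v)-1)$. Take $\rho_F(O)=w(O)\Phi_O/Z$.
\proofend

The live graph need not be an expander, so we use Lemma \ref{best} only at well connected vertices. Put $\phi=\g/8$, and let $e_F$ count edges of $F$. A \emph{core} of $F$ is a set $H\subseteq V$ such that $d(H)\ge3m/2$ and
\[
e_F(A,H\sm A)\ge\phi\,d(A)\qquad\text{for all $A\subseteq H$ with $d(A)\le d(H)/2$.}
\]
Volumes are always measured in $G$. Let $F^*$ be the union of all cores of $F$. Taking all the cores ensures that $F^*$ can only grow when edges are added to $F$.

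\begin{lemma}\label{prune}
Let $D=E\sm F$, and suppose that $|D|\le\g m/8$. Then at least $\g|D|/3$ half-edges of $D$ are at vertices of $F^*$.
\end{lemma}

\proofstart
Start with $H=V$ and $W=\emptyset$. While some $A\subseteq H$ violates the expansion condition, move it from $H$ to $W$. At all times $e_F(W,H)\le\phi d(W)$.

If $d(H)\ge3m/2$ before a move, then $d(H)\ge3m/4$ after it. By \eqref{gap}, $e(W,H)\ge3\g d(W)/8$, so at least $\g d(W)/4$ edges of $D$ join $W$ to $H$. This gives $d(W)\le4|D|/\g\le m/2$, and so $d(H)\ge3m/2$ still holds.

The final $H$ is therefore a core. If $D$ has $\beta$ half-edges at $H$, then $d(W)\le4\beta/\g$ and $|D|\le\beta+d(W)/2\le3\beta/\g$.
\proofend

\begin{lemma}\label{returns}
There is a constant $C_1=C_1(\g)\ge1$ with the following property. For each fixed $L\ge1$, all sufficiently large graphs of the sequence satisfy
\[
\sum_{v\in F^*}(\cG_O(v)-1)\le C_1mL^{-1/4}
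\]
for all $h\ge L/m$, all even degree $F$ and all orientations $O$.
\end{lemma}

\proofstart
Fix $v\in F^*$. Let $f(u)$ be the probability that the $O$-walk from $u$ visits $v$, with $f(v)=1$. Let $p_v$ be the probability of returning to $v$, so that $\cG_O(v)=1/(1-p_v)$. Since $f=Mf$ away from $v$,
\[
k_v(1-p_v)=\sum_uk_uf(u)(f-Mf)(u)
=\sum_{uw\in F}\Big[\frac{f(u)^2+f(w)^2}2-z{\bf 1}_{\{uw\text{ an arc}\}}f(u)f(w)\Big].
\]
Each summand is at least $(f(u)-f(w))^2/2$, and also at least $(1-z)(f(u)^2+f(w)^2)/2$. Writing $\cE=d(v)(1-p_v)$, we obtain
\begin{equation}\label{energy}
\sum_{uw\in F}(f(u)-f(w))^2\le\cE,\qquad h\sum_ud_F(u)f(u)^2\le2\cE .
\end{equation}

Let $H$ be any core. Each $u\in H$ has $d_F(u)\ge\phi d(u)/2$. To see this, apply the expansion condition to $\{u\}$ or to $H\sm\{u\}$, and use $d(u)\le m$. Let $c$ be the degree weighted mean of $f$ on $H$. Cheeger's inequality and \eqref{energy} give
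\begin{equation}\label{flat}
\sum_{u\in H}d(u)(f(u)-c)^2\le\frac{2\cE}{\phi^2},\qquad c^2\le\frac{4\cE}{\phi L}.
\end{equation}

First choose $H$ to contain $v$. From $1\le2(f(v)-c)^2+2c^2$ we get
\[
\cG_O(v)\le\frac4{\phi^2}+\frac{8d(v)}{\phi L}.
\]
There are at most $2m/\sqrt L$ vertices of degree greater than $\sqrt L$, so they contribute $O(m/\sqrt L)$ to the sum. For the other vertices, $\cG_O(v)-1=p_v\cG_O(v)=O(p_v)$.

Assume from now on that $d(v)\le\sqrt L$, and put $\theta=8\phi^{-1/2}L^{-1/4}$. We claim that
\begin{equation}\label{few}
|\{u\in F^*:f(u)\ge\theta\}|\le J,\qquad\text{where $J$ depends only on $L$ and $\g$.}
\end{equation}
Let $u$ belong to this set, and let $H$ be a core containing $u$. By \eqref{flat}, $c\le\theta/4$, and the set $A=\{w\in H:f(w)\ge\theta/2\}$ has volume at most $s=\lceil32\sqrt L/(\theta\phi)^2\rceil$. For $m>s$ we have $A\ne H$.

A shortest path from $u$ to $H\sm A$, using edges of $F$ inside $H$, has at most $s$ edges. All its vertices but the last have degree at most $s$. Across one of its edges, $f$ changes by at least $\theta/(2s)$. By \eqref{energy}, $F$ has at most $\sqrt L(2s/\theta)^2$ such edges. Each of them is joined to boundedly many vertices $u$ by paths of this kind. This proves \eqref{few}.

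The probability of returning to $v$ after visiting some $u\in F^*$ with $f(u)<\theta$ is at most $\theta$. Call any other first return \emph{confined}. By \eqref{few}, a confined return visits at most $J$ distinct vertices of $F^*$.

For $w\ne v$, the Markov property bounds the probability of a confined return to $v$ through $w$. It is at most the probability that $v$ is among the first $J$ distinct vertices of $F^*$ visited by the walk from $w$. For fixed $w$, these probabilities sum over $v$ to at most $J$. It follows that
\[
\sum_v\E_v[\text{volume of the set visited; confined return}]\le2m(J+1).
\]
A return whose vertex set has volume at most $\ell$ contains a cycle through $v$ of volume at most $\ell$. By Markov's inequality and \eqref{cond},
\[
\sum_{v\in F^*,\ d(v)\le\sqrt L}p_v\le\theta n+\frac{2m(J+1)}\ell+o(m).
\]
Choose $\ell=(J+1)L$, and note that $n\le m$.
\proofend

\noindent{\em Proof of Lemma \ref{macro}.}
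Fix a large integer $L$. Give the edges independent uniform labels in $[0,1]$. Let $D_i$ be the set of dead edges when the labels at most $h=i/m$ are marked. Then $\emptyset=D_m\subseteq D_{m-1}\subseteq\dots\subseteq D_L$. Put
\[
x_0=6C_1mL^{-1/4}/\g,\qquad x_1=\g m/8 .
\]
We take $L$ so large that $2x_0+mL^{-1/4}\le x_1$. We show that $|D_i|$ is unlikely to lie in $[2x_0,x_1]$, and that it cannot jump over this interval.

Fix $i$ with $L\le i<m$, and put $s=m/\sqrt i$. Let $\cB_i$ be the event that $D_i$ contains a circuit longer than $s$. There are at most $\sqrt i$ circuits of this length, so $\Pr(\cB_i)\le\sqrt i\,e^{-\sqrt i}$. Let $p(x)=\Pr(x\le|D_i|\le x_1)$.

Suppose that $x\le|D_i|\le x_1$ and that $\cB_i$ fails. By Lemma \ref{prune}, at least $\g x/3$ dead half-edges $a$ are at vertices of ${\sf F}^*$. For each of them, the set $F={\sf F}\cup C(a)$ satisfies
\[
{\sf F}^*\subseteq F^*,\qquad x-s\le|E\sm F|\le x_1 .
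\]
Take expectations, and apply Lemmas \ref{best} and \ref{returns} to each such $F$. We get
\[
\frac{\g x}3\big(p(x)-\Pr(\cB_i)\big)\le C_1mL^{-1/4}\,p(x-s).
\]
Thus $p(x)\le\Pr(\cB_i)+p(x-s)/2$ for $x\ge x_0$. Since $x_0/s\ge i^{1/4}$, iteration gives
\begin{equation}\label{window}
p(2x_0)\le2\Pr(\cB_i)+2\cdot2^{-i^{1/4}}.
\end{equation}

Every circuit in $D_i\sm D_{i+1}$ contains a label in $(i/m,(i+1)/m]$. The number of these labels is ${\rm Bin}(m,1/m)$, and exceeds $i^{1/4}$ with probability $O(e^{-i^{1/4}})$. Outside this event and $\cB_i$,
\begin{equation}\label{jump}
|D_i|-|D_{i+1}|\le i^{1/4}s\le mL^{-1/4}.
\end{equation}
By \eqref{window}, \eqref{jump} and downward induction on $i$, we have $|D_L|<2x_0$ except with probability $\sum_{i\ge L}O(2^{-i^{1/4}})$. Hence $\E|D_L|=O(mL^{-1/4})$.

For $m\ge2L$, a circuit with at most $m/L$ edges lies in $D_L$ with probability at least $(1-L/m)^{m/L}\ge1/4$. Taking $L=\lfloor1/\e\rfloor$ proves the lemma for small $\e$. Increasing $C$ covers all $\e$.
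\proofend

\subsection{Expanders: the limit law}

We next show that different transitions at a typical vertex occupy independent positions on the circuits.

Fix $j\ge2$, and suppose that the minimum degree is at least $2j$. Given $\om$, define a distribution $\mu=\mu_\om$ on $j$-tuples of half-edges by
\[
\mu(a_1,\dots,a_j)=\frac1{2m(d-2)(d-4)\cdots(d-2j+2)}
\]
if the $a_i$ belong to distinct transitions at one vertex of degree $d$, and $\mu=0$ otherwise. Each marginal of $\mu$ is uniform. The value of $\mu$ is unchanged if any $a_i$ is replaced by $a_i'$.

For a sample from $\mu$, we call $(a_1,a_1',\dots,a_j,a_j')$ the \emph{site}. Equivalently, choose a vertex in proportion to its degree, choose $2j$ distinct half-edges there at random, and condition $\om$ to contain the transitions $a_ia_i'$. This description shows that
\begin{equation}\label{exch}
\text{permuting the $2j$ labels of the site, and re-pairing it accordingly, preserves the joint law.}
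\end{equation}

Fix a small $\e>0$, and let $t=\lceil\e m\rceil$. Let $\nu=\nu_\om$ be the law, given $\om$, of $(\s^{-s_1}a_1,\dots,\s^{-s_j}a_j)$, where the $s_i$ are independent and uniform in $\{0,\dots,t-1\}$. Let $U$ be the uniform distribution on all $j$-tuples of half-edges. Implicit constants below depend only on $\g$ and $j$.

\begin{lemma}\label{indep}
$\limsup\E\|\nu-U\|_{TV}=O(\e^{1/9})$.
\end{lemma}

\proofstart
Let $\psi=(2m)^j\nu$ be the density of $\nu$ with respect to $U$. For $y\ge0$ we have $(1-y)_+^2\le y\min(y,2)-2y+1$. Since $\psi$ has mean one under $U$,
\begin{equation}\label{tv}
\|\nu-U\|_{TV}^2\le\E_U(1-\psi)_+^2\le\E_\nu\min(\psi,2)-1 .
\end{equation}
At the shifted sample,
\[
\psi(\s^{-s_1}a_1,\dots,\s^{-s_j}a_j)=(2m/t)^j\sum_{-s_i\le k_i<t-s_i}\mu(\s^{k_1}a_1,\dots,\s^{k_j}a_j).
\]
Split this sum according to the signs of the $k_i$. For negative $k_i$, use $(\s^{-k}a_i)'=\s^k(a_i')$. By \eqref{exch}, each of the $2^j$ parts is bounded by a variable distributed as
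\[
Y=(2m/t)^j\sum_{0\le k_i<t_i}\mu(\s^{k_1}a_1,\dots,\s^{k_j}a_j),
\]
where $t_i$ is either $t-s_i$ or $s_i+1$. We will prove that, uniformly in $t_1,\dots,t_j\le t$,
\begin{equation}\label{goal}
\E\min(Y,2)\le\prod_i\frac{t_i}t+O(\e^{1/4}\log(1/\e))+o(1).
\end{equation}
The $2^j$ products sum to $(1+1/t)^j$. So \eqref{tv} and \eqref{goal} imply the lemma.

\medskip\noindent{\em Step 1: the trails from the site are disjoint.}
Let $\eta=\Pr(|C(e)|\le3t)$. By Lemma \ref{macro}, $\eta=O(\e^{1/4})$ for large graphs. The $i$th \emph{arm} is $(\s^ka_i)_{0\le k\le t}$. An \emph{outcome} consists of the site and its $j$ arms. It is \emph{clean} if the edges of the arms, together with the edges of $a_1',\dots,a_j'$, are all distinct.

Follow the trail from $a_1$ until it arrives at another half-edge of the site. By \eqref{exch}, it ends at $a_1'$ with probability $1/(2j-1)$, independently of its length. In that case it is the circuit $C(a_1)$. So it has at most $3t$ edges with probability at most $(2j-1)\eta$. The same applies to each half-edge of the site. If all these trails have more than $3t$ edges, the outcome is clean. Thus the outcome is clean with probability $1-O(\eta)$.

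\medskip\noindent{\em Step 2: comparison with non-backtracking walks.}
Fix an integer $r\ge1$, and let $r_1,\dots,r_j$ be independent ${\rm Bin}(r,1/2)$ variables. Condition on them for this step. We define a second law $\widetilde\Pr$ on outcomes. Choose the site as before. Make the first $r_i$ steps of arm $i$ by an independent non-backtracking walk, ending at a half-edge $b_i$. Continue from $b_i$ using an independent uniform transition system $\tilde\om$, with successor map $\tilde\s$.

Call the transitions of the site and the first $r_i$ transitions of each arm \emph{early}. Call the other transitions on the arms \emph{late}. In a clean outcome all these transitions are disjoint.

The probability that $\om$ contains a list of disjoint transitions is a product, over the list, of factors $1/(d-1-2q)$. Here $d$ is the degree of the vertex concerned, and $q$ is the number of earlier transitions in the list at that vertex. List the late transitions first, then those of the site, and then the other early ones. For a clean outcome, the ratio $\widetilde\Pr/\Pr$ is then a product of the following factors:
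\begin{itemize}
\item $1-2q/(d-1)$ for each early transition on an arm;
\item $1-2q_0/(d-1-2i)$ for $0\le i<j$, where $q_0$ counts the late transitions at the vertex of the site.
\end{itemize}
Since $d-2j+1\ge d/(2j)$, we obtain
\[
1\ge\widetilde\Pr/\Pr\ge1-4j\,\Xi .
\]
Here $\Xi$ is the sum of $1/d$ over pairs of distinct transitions of the outcome at a common vertex, at least one of them early and not both in the site.

To bound $\Xi$, explore the circuit of a uniformly random half-edge $a$, at a vertex $u$ say. Each time the trail arrives at $u$, it closes with conditional probability at least $1/d(u)$. Count the arrivals at $u$ in the first $3t$ steps, stopping when the trail closes. The expectation of this count divided by $d(u)$ is at most $\eta$.

Now take any two arms $i\ne i'$, and re-pair the site so that $a_i$ and $a_{i'}$ are partners. By \eqref{exch}, the new transition system is uniform, and $a_i$ is a uniform half-edge independent of it. The same is then true of each $\s^ka_i$. On a clean outcome, the two arms become a single trail of the new system. Apply the previous bound in both directions from each of the $O(r)$ early positions on this trail, including the junction. Every pair counted by $\Xi$ arises in this way for some $i,i'$, with a transition of the site represented by the junction. Hence $\E(\Xi;\text{clean})=O(r\eta)$, and
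\begin{equation}\label{compare}
\sum_{\text{clean outcomes}}(\Pr-\widetilde\Pr)=O(r\eta).
\end{equation}

\medskip\noindent{\em Step 3: mixing.}
Let $Y'$ be the part of $Y$ in which $k_i>r_i$ for all $i$. The marginals of $\mu$ are uniform, so on a clean outcome
\[
Y-Y'\le(2m/t)^j\,\frac{j(r+1)}{2m}=o(1)
\]
for fixed $\e$ and $r$. The half-edges in any term of $Y'$ lie in distinct late transitions. Thus on clean outcomes $Y'$ is determined by the outcome, and under $\widetilde\Pr$ it may be computed using $\mu_{\tilde\om}$. This gives
\[
Y'\le(2m/t)^j\sum_x\mu_{\tilde\om}(x)\prod_if_{i,x}(b_i),
\]
where $f_{i,x}$ is the indicator of $\{\tilde\s^{-k}x_i:1\le k<t_i\}$. The mean of $f_{i,x}$ over all half-edges is at most $t_i/2m$.

Now average over the $r_i$ as well. Given $\tilde\om$ and the site, the $b_i$ are independent, with laws $Q^r(a_i,\cdot)$. Each $a_i$ is uniform and independent of $\tilde\om$. By Lemma \ref{NB}, $Q^rf_{i,x}(a_i)$ differs from its mean by at most $(1-\g/24)^{r/2}$ in $L^1$. All these functions take values in $[0,1]$, so
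\[
\widetilde\E(Y';\text{clean})\le\prod_i\frac{t_i}t+j(2/\e)^j(1-\g/24)^{r/2}.
\]
Choose $r=O(\log(1/\e))$ so that the last term is at most $\e$. Together with Step 1 and \eqref{compare}, this proves \eqref{goal}.
\proofend

\noindent{\em Proof of Theorem \ref{Th2}.}
Assume \eqref{cond}. Let $x_1,\dots,x_{2k}$ be half-edges in distinct transitions. Deleting these transitions cuts the circuits through them into $2k$ trails. The ends of the trails define a perfect matching of the $4k$ labels $1,1',\dots,2k,(2k)'$, which we call the \emph{pattern}. Consider two ways of choosing the $x_i$, given $\om$.

First, choose them independently and uniformly. The transitions are \whp\ distinct. The law of the pattern is invariant under permuting the indices, and under exchanging any $i$ with $i'$.

Second, choose $(x_1,x_2),\dots,(x_{2k-1},x_{2k})$ independently from $\mu_\om$ with $j=2$. On the event that the transitions are distinct, we may permute the four labels of the first site and re-pair it accordingly. This is a probability preserving bijection which leaves the $2k$ trails unchanged. So the law of the pattern is invariant under all permutations of $\{1,1',2,2'\}$.

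The two laws are asymptotically equal. Indeed, shift the second sample as in Lemma \ref{indep}. The shifted sample is within $O(k\e^{1/9})+o(1)$ of the first in total variation. In the first sample, except with probability $O(k^2\e)$, no two transitions are within $2t$ steps along a circuit. On that event, undoing the shifts keeps the transitions distinct and does not change the pattern. Let the graphs grow, and then let $\e\to0$.

Every subsequential limit of the pattern is therefore invariant under both groups of permutations. Together they contain or generate every transposition of the $4k$ labels. So the limit is a uniform perfect matching, and the partition of $2k$ independent uniform edges converges to ${\cal P}_{2k}$. Observation \ref{ewens} gives the $\PD$ law.

Conversely, suppose that along a subsequence at least $cm$ vertices lie on cycles of volume at most $\ell$. Each such cycle is a circuit with probability at least $\ell^{-\ell}$. Hence $\Pr(|C(e)|\le\ell)\ge c\ell^{-\ell}$. The parts of a $\PD$ sample sum to one, so the $\PD$ law would force this probability to tend to zero.
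\proofend

\section{Discussion and examples}

\subsection{Proof of Corollary \ref{reg}}

Apply Lemma \ref{indep} with $j=d/2$. A site then consists of all the transitions at a uniformly random vertex.

(a) Shifting a half-edge does not change its circuit. So the circuits through the start vertex have asymptotically the same law as the circuits through $j$ independent uniform edges. Let $X$ be the fraction of edges on the latter. Then $\E X^k$ is the probability that $k$ further uniform edges all lie on these circuits. By the Ewens formula, this tends to $\prod_{i=0}^{k-1}(j+i)/(j+i+1/2)$. These are the moments of ${\rm Beta}(j,1/2)$.

(b) Fix $\alpha>0$. By Theorem \ref{Th2} there is $\beta>0$ such that, for large graphs and with probability at least $1-\alpha$, the circuits of length at least $\beta m$ contain more than $xm$ edges. There are at most $1/\beta$ such circuits, and each has a vertex set of volume at least $2\beta m$. The simple random walk of Observation \ref{couple} is stationary and independent of $\om$. It meets all these circuits in expected time at most $1/(\g\beta^2)$. Each circuit that it meets is traversed before the next red step. Markov's inequality gives (b).

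(c) Let $A$ be the set of half-edges that are blue after $xm$ steps. By (b), $|A|/2m\to1-x$ in probability. The blue edges form a union of circuits, together with at most one segment of a circuit. It follows that $\mu(A^j)$ differs from the fraction of unvisited vertices by $O(1/n)$, and from $\nu(A^j)$ by $O(\e)$. Finally, $\nu(A^j)$ is within $\|\nu-U\|_{TV}$ of $(|A|/2m)^j$. Apply Lemma \ref{indep} and let $\e\to0$.
\proofend

\subsection{Examples}

Replace each edge of the torus $\mathbb Z_L^d$ by $K$ parallel edges. For fixed $d\ge3$ we have $R=O(1/K)$, and for $d=2$ we have $R=O(K^{-1}\log L)$. Theorem \ref{Th1} applies when $K/\log^2L\to\infty$ and when $K/\log^3L\to\infty$, respectively. These graphs are far from being expanders, since their spectral gap is of order $L^{-2}$.

On any graph, $R\le2/((1-\lambda_2)\min_vd(v))$. So Theorem \ref{Th1} also applies to every even degree graph whose minimum degree is much larger than $\log^2n/(1-\lambda_2)$.

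Theorem \ref{Th2} and Corollary \ref{reg} apply to the even degree Ramanujan graphs of \cite{LPS}. On a $4$-regular expander of growing girth, for instance, the first blue phase covers a fraction of the edges whose mean tends to $4/5$.

\subsection{Removing the logarithms?}\label{limits}

In Theorem \ref{Th1} it is not enough for $R$ to be a small constant. Take two copies of $K_{2r+1}$ and delete $b$ disjoint edges from each. Join the $2b$ affected vertices in one copy to those in the other by a matching. All degrees are even, and $R\to1/(2b)$ as $r\to\infty$.

Let $z$ and $w$ be in different copies, and eliminate all other vertices. At most $2b$ edges then join $w$ to $z$, and all other edges at $w$ are loops. Each loop lies on a circuit avoiding $z$ with probability at least $1/(2b+1)$. So in expectation the first blue phase from $z$ misses a constant fraction of the edges.

We do not know whether $R\to0$ suffices. The factor $\log^2n$ enters because Lemma \ref{ohm} controls the whole Laplacian through about $\log n$ halvings of the vertex set. Theorem \ref{Th2} has no such loss, but Lemma \ref{prune} relies on expansion. In particular, neither theorem decides whether the first blue phase on $\mathbb Z^3$ can last for ever. Both theorems also need even degrees and the uniform choice of blue edge, without which Observation \ref{couple} does not apply.

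\end{document}
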